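# The depairing current and global stability of the normal state of superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-dependent Ginzburg–Landau equations for a superconductor carrying an electric current, and find an explicit Lyapunov functional for the full nonlinear system. It shows that in a wire of dimension one, two or three, every solution converges exponentially to the normal state once the current density exceeds $J_d\max(1,4\sigma)$. Here $J_d=2/(3\sqrt3)$ is the depairing current and $\sigma$ is the normal conductivity. The Ginzburg–Landau parameter, the size of the wire and the applied magnetic field are arbitrary. For $\sigma\le 1/4$, a range containing both values given by the microscopic theory, the bound is sharp. The depairing current is then the exact threshold for global stability in infinite and in closed one-dimensional wires. It is also the exact threshold for size-independent global stability in large planar samples on the scale of the penetration depth. Finally, for a one-dimensional wire with normal contacts, we prove that the critical current for global stability is of order $\sigma^{1/4}$ when $\sigma$ is small.

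## 1. Introduction

A superconductor cooled below its transition temperature can carry only a limited current. In the Ginzburg–Landau theory the limit is read off from the uniform states $\psi=\sqrt{1-p^2}\,e^{ipx_1}$. Their current density $p(1-p^2)$ is at most the *depairing current*
$$J_d=\frac{2}{3\sqrt3}\approx0.385 .$$
This computation does not show that a stronger current destroys superconductivity. Part of the current may flow as a normal current, while superconductivity survives in a state with phase slip centers or moving vortices. Whether it does is a question about the time-dependent system
$$D_t\psi=\nabla_A^2\psi+\psi(1-|\psi|^2)\quad\text{in }\mathbb R_+\times\Omega,\tag{1.1a}$$
$$\kappa^2\operatorname{curl}^2A=j+\sigma E\quad\text{in }\mathbb R_+\times\Omega,\tag{1.1b}$$
$$\psi=0\ \text{ on }\partial\Omega_c,\qquad \nabla_A\psi\cdot\nu=0\ \text{ on }\partial\Omega_i,\tag{1.1c}$$
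$$\operatorname{curl}A=B_n\ \text{ on }\partial\Omega,\tag{1.1d}$$
where
$$D_t=\partial_t+i\phi,\qquad \nabla_A=\nabla-iA,\qquad j=\operatorname{Im}(\bar\psi\nabla_A\psi),\qquad E=-\partial_tA-\nabla\phi .$$
The unknowns are the order parameter $\psi$ and the potentials $A$ and $\phi$. The constants $\kappa>0$ and $\sigma>0$ are the Ginzburg–Landau parameter and the normal conductivity. The unit of length is the coherence length, so the penetration depth equals $\kappa$. The boundary of the sample $\Omega$ consists of contacts $\partial\Omega_c$ with a normal metal and of an insulated part $\partial\Omega_i$. In dimension $d=3$, (1.1d) refers to the tangential components.

The applied current and field enter through the magnetic field $B_n$ of the *normal state*
$$\psi=0,\qquad \operatorname{curl}A=B_n,\qquad E=E_n:=J_n/\sigma .$$
Its current density $J_n=\kappa^2\operatorname{curl}B_n$ is curl free and tangent to $\partial\Omega_i$. In the plane, (1.1d) amounts to prescribing the current through the contacts and the average $h_{ex}$ of the magnetic field on $\partial\Omega$; see [5, §2.1]. We also consider the one-dimensional model of a thin wire, in which (1.1b) and (1.1d) are replaced by
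$$j+\sigma E=J\tag{1.2}$$
with a constant $J$. The microscopic theory gives $1/\sigma=5.79$ for nonmagnetic impurities and $1/\sigma=12$ for paramagnetic ones (see [10], where $1/\sigma$ is called $u$).

We treat two classes of samples.

**(W)** *Wires.* Here $\Omega=I\times\omega$ and $J_n=J\mathbf e_1$ with a constant $J\ge0$. The cross-section $\omega$ is a point ($d=1$), a bounded interval ($d=2$), or a smooth, bounded, simply connected planar domain ($d=3$). Either $I=(0,L)$ and the two ends are the contacts, or $I=\mathbb R/L\mathbb Z$ and the wire is called *closed*. The lateral boundary is insulated.

**(R)** *Planar samples*, as in [5]. Here $\Omega\subset\mathbb R^2$ is bounded and simply connected. Each of $\partial\Omega_c$ and $\partial\Omega_i$ consists of two $C^3$ arcs, which are straight near the four corners and meet there at right angles. We assume that $J_n\cdot\nu\in C^2(\overline{\partial\Omega_c})$.

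Solutions are strong solutions with $|\psi|\le1$, as defined in Section 2. We measure their distance from the normal state by the gauge-invariant quantity
$$\mathcal E(t)=\|\psi\|_2^2+\|\nabla_A\psi\|_2^2+\kappa^2\|b\|_2^2,\qquad b=\operatorname{curl}A-B_n,$$
with $b=0$ if $d=1$. The normal state is *globally stable* if $\mathcal E(t)\to0$ for every solution.

Without a current, the Ginzburg–Landau energy decreases in time. Solutions then converge to equilibria [11], and in a strong magnetic field the only equilibrium is the normal state [13]. A current does work on the sample, and this argument is lost. The one-dimensional model then has time-periodic solutions, found numerically by Kramer and Baratoff [16] and obtained by bifurcation by Rubinstein, Sternberg and Zumbrun [17]; see also the review [15]. The computations in [10, 16] indicate that for the microscopic values of $\sigma$ the normal phase prevails before the current reaches $J_d$. We know of no earlier proof that it prevails above $J_d$.

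Linear stability of the normal state has been analyzed in [1, 6, 7, 15]. Superconducting solutions of a reduced model are constructed in [3, 4], and [8] shows that $\psi$ is small where $|B_n|$ is large. The work closest to ours is that of Almog and Helffer [5], who proved global stability for (1.1) in samples of class (R) when the current is strong enough. Their first criterion compares a magnetic eigenvalue with a constant that grows with the sample. Their second is a resolvent bound, valid when $\kappa$ is large, depending on the sample, with $\kappa^2/\sigma$ fixed. Both treat the fields created by the supercurrent as a perturbation, and the optimality of the resulting currents is left open [5, Remark 1.4].

Near $J_d$ the supercurrent can cancel the electric field entirely, so these fields are not small. We replace the perturbation argument by an exact identity. It shows that the Ginzburg–Landau energy again decreases in time, once the vector potential is shifted along the current and the temperature is raised above the critical one. The shift adds a multiple of the total supercurrent to the energy. Such cross terms are familiar from hypocoercivity [12, 19], and energies measured relative to the applied field appear in [5, 18]. The new point is that, for a suitable choice of coefficients, all the nonlinear terms combine into squares, and the resulting threshold is exact.

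We now state the results in the order in which they are proved. Section 2 contains preliminaries. Put
$$J_*(\sigma)=J_d\max(1,4\sigma),$$
and let $\lambda_\Omega>0$ be the Poincaré constant in (2.2). In the plane it is the first Dirichlet eigenvalue. The estimates we seek are
$$\mathcal E(t)\le Ce^{-c\min(1,\kappa^2\lambda_\Omega)t}\,\mathcal E(0),\qquad \int_0^\infty\|\psi(t)\|_2^2\,dt\le C\,\mathcal E(0).\tag{1.3}$$
In Section 3 we establish the identity and deduce the following.

**Theorem 1.1.** *Let $\Omega$ be a wire of dimension $d\le3$, and let $J>J_*(\sigma)$. Then every solution satisfies (1.3), with constants $c,C>0$ that depend only on $J$ and $\sigma$.*

There is no condition on $\kappa$, on the length or cross-section of the wire, or on the applied magnetic field. Both microscopic values of $\sigma$ are below $1/4$, and for them $J_*=J_d$. In Section 4 we show that this value cannot be improved.

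**Theorem 1.2.** *Let $0<\sigma\le1/4$.*

*(i) Consider (1.1a), (1.2) on the whole line. If $J>J_d$, every smooth solution with $|\psi|\le1$ satisfies*
$$|\psi(t,x)|\le Ce^{-ct}\qquad(t>0,\ x\in\mathbb R),$$
*where $c,C>0$ depend only on $J$ and $\sigma$. If $0\le J\le J_d$, there is a nonzero steady state.*

*(ii) Consider a closed wire with $\omega=\{|y|<W\}$, subject only to the magnetic field of its own current. Put $W=0$ if $d=1$. The normal state is globally stable if $J>J_d$. It is not globally stable if*
$$J\le J_d\Big(1+\frac{W^2}{3\kappa^2}\Big)^{-1}.\tag{1.4}$$

By (i), above $J_d$ a solution with $|\psi|\le1$ that exists for all $t\in\mathbb R$ vanishes identically. This excludes phase slip solutions, traveling fronts and critical nuclei at once.

Section 5 deals with the large domain limit. Fix a sample of class (R) and its current $J_n$, and set
$$J_m=\min_{\overline\Omega}|J_n| .$$
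As in [5, §6], we give $\Omega_R=R\,\Omega$ the current density $J_n(x/R)$.

**Theorem 1.3.** *(i) If $J_m>J_*(\sigma)$, there are $R_0,c,C>0$, depending only on $\Omega$, $J_n$ and $\sigma$, such that (1.3) holds in $\Omega_R$ for all $R\ge R_0$, $\kappa>0$ and $h_{ex}\in\mathbb R$.*

*(ii) Let $J_m\le J_d$ and $h_{ex}=0$, and let $R_k\to\infty$ with $R_k/\kappa_k^2\to0$. For every $T>0$ and all large $k$, there is a solution in $\Omega_{R_k}$, with $\kappa=\kappa_k$, such that*
$$\|\psi(t)\|_2^2\ge\tfrac12\,\mathcal E(0)>0\qquad\text{for }0\le t\le T .$$

In particular, let $\sigma\le1/4$ and $h_{ex}=0$, and take the penetration depth scaling $R=\kappa$. Then the estimate $\mathcal E(t)\le Ce^{-ct}\mathcal E(0)$ holds for all solutions, uniformly for large $\kappa$, **if and only if** $\min_{\overline\Omega}|J_n|>J_d$.

Below $J_d$, the normal phase may still spread from the contacts and eventually fill the sample. In one dimension, formal asymptotics [2, 10] and computations [10, 14] place the onset of this effect at a current of order $\sigma^{1/4}$. Almog [2] proved that steady states on a half-line which are purely superconducting at infinity can exist only for $J\le C\sigma^{1/4}$. In Section 6 we prove the law for the full dynamics.

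**Theorem 1.4.** *There are absolute constants $c_0,C_0>0$ such that the following holds for the one-dimensional model on $(0,L)$ with $0<\sigma\le1$.*

*(i) If $J\ge C_0\sigma^{1/4}$, the normal state is globally stable for every $L$.*

*(ii) If $J\le c_0\sigma^{1/4}$ and $L\ge2\pi$, there is a nonzero steady state.*

**Remark 1.5.** Some restriction on $\sigma$ is needed for Theorem 1.1 to hold with the threshold $J_d$. Next to a contact, the one-dimensional normal state is linearly unstable for $J<(2/|a_1|)^{3/2}\sigma\approx0.79\,\sigma$, where $a_1$ is the first zero of the Airy function [1, 15]. For $\sigma\ge1/4$ we have $J_*\approx1.54\,\sigma$, which is less than twice this value. We do not determine the exact threshold for $\sigma>1/4$, or for samples with $R\gtrsim\kappa^2$. Nor do we determine it in the presence of contacts when no uniformity in the size is required.

## 2. Preliminaries

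### 2.1. Strong solutions

Let $H_0(\operatorname{curl})$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|b\|_2+\|\operatorname{curl}b\|_2$. If $d=2$, then $b$ is a scalar, $\operatorname{curl}b=(\partial_2b,-\partial_1b)$, and this space is $H_0^1(\Omega)$.

A solution is *strong* if, in some gauge and for all $T>0$,
$$\begin{gathered}\psi\in L^2(0,T;H^2)\cap H^1(0,T;L^2),\qquad \phi\in L^2(0,T;H^1),\\ A\in C([0,T];H^1)\cap H^1(0,T;L^2),\qquad A\cdot\nu=0\text{ on }\partial\Omega_i,\end{gathered}\tag{2.1}$$
and $b\in L^2(0,T;H_0(\operatorname{curl}))$. The bound $|\psi|\le1$ is preserved in time, by the maximum principle. In a closed wire $\psi$, $A$ and $\phi$ are periodic, and the mean electric field is carried by $\partial_tA$.

For samples of class (R) we use two results of [5].

* By [5, Proposition 2.3], $E_n=-\nabla\phi_n$ and $B_n=\operatorname{curl}A_n$, with $\phi_n,B_n\in C^1(\overline\Omega)$ and $A_n\in W^{2,r}(\Omega)$ for all $r<2$. Moreover $\operatorname{div}A_n=0$ and $A_n\cdot\nu=0$ on $\partial\Omega$. These fields are smooth in the interior.
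* By [5, Theorem D.1], initial data in $W^{1+\alpha,2}(\Omega)$, $1/2<\alpha<1$, that satisfy the boundary conditions, $A_0\cdot\nu=0$ and $|\psi_0|\le1$ give rise to a global strong solution.

We need the existence result only in Section 5.2, for $\psi_0\in C_c^\infty(\Omega)$ and $A_0=A_n$. All our upper bounds are a priori estimates for strong solutions.

If $d=3$, the field $B_n$ is divergence free, and so is $b$. We let $\lambda_\Omega$ be the best constant in
$$\|\operatorname{curl}b\|_2^2\ge\lambda_\Omega\|b\|_2^2\tag{2.2}$$
for $b\in H_0(\operatorname{curl})$, with $\operatorname{div}b=0$ if $d=3$. In that case $\lambda_\Omega>0$ by the usual Poincaré inequality for Maxwell's equations, since $\partial\Omega$ is connected (see [9]). For $d=1$ we put $\lambda_\Omega=\infty$.

### 2.2. Energy identities

We write $\rho=|\psi|^2$ and $\widetilde E=E-E_n$. The first identity does not use the equations.

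**Lemma 2.1.** *If $(\psi,A,\phi)$ satisfies (2.1) and (1.1c), then*
$$\frac12\frac{d}{dt}\|\nabla_A\psi\|_2^2=\int_\Omega\Big[-\operatorname{Re}\big(\overline{D_t\psi}\,\nabla_A^2\psi\big)+E\cdot j\Big].\tag{2.3}$$

*Proof.* Suppose first that the functions are smooth in $t$. From $\partial_t\nabla_A\psi=\nabla_A\partial_t\psi-i(\partial_tA)\psi$ and (1.1c), the left-hand side equals
$$-\int_\Omega\Big[\operatorname{Re}\big(\overline{\partial_t\psi}\,\nabla_A^2\psi\big)+\partial_tA\cdot j\Big].$$
We have $\operatorname{Re}(\overline{i\phi\psi}\,\nabla_A^2\psi)=\phi\operatorname{div}j$, and $j\cdot\nu=0$ on $\partial\Omega$. A further integration by parts gives (2.3).

In general we mollify in $t$. This preserves the boundary conditions, because $A\cdot\nu=0$ on $\partial\Omega_i$. By (2.1), $\psi\in C([0,T];H^1)$. The embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$ then show that $\nabla_A\psi$ converges in $C_tL^2_x$, and that $\nabla_A^2\psi$, $D_t\psi$, $E$ and $j$ converge in $L^2_{t,x}$. So the time-integrated identity passes to the limit. ∎

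**Lemma 2.2.** *Every solution satisfies, for each Lipschitz function $g$ on $\Omega$,*
$$\frac12\frac d{dt}\int_\Omega g\rho=\int_\Omega\Big[g\big(\rho-\rho^2-|\nabla_A\psi|^2\big)-\nabla g\cdot\operatorname{Re}(\bar\psi\nabla_A\psi)\Big],\tag{2.4}$$
$$\frac{\kappa^2}2\frac d{dt}\|b\|_2^2=-\int_\Omega\widetilde E\cdot\big(j+\sigma\widetilde E\big).\tag{2.5}$$

*Proof.* For (2.4), multiply (1.1a) by $g\bar\psi$, take the real part and integrate by parts. Next, (1.1b) reads
$$\kappa^2\operatorname{curl}b=j+\sigma\widetilde E .\tag{2.6}$$
As $\operatorname{curl}E_n=0$, we have $\partial_tb=-\operatorname{curl}\widetilde E$ in $L^2(0,T;H_0(\operatorname{curl})')$. Pairing with $\kappa^2b$ gives (2.5). If $d=1$, then $j+\sigma\widetilde E=0$ pointwise, and both sides vanish. ∎

## 3. A Lyapunov functional

### 3.1. The dissipation identity

Let $q\ge0$ be a constant, $g$ a Lipschitz function, and $\mathbf e$ a Lipschitz unit vector field tangent to $\partial\Omega_i$. Define
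$$\mathcal F=\frac12\int_\Omega\Big[|\nabla_{A+2q\mathbf e}\psi|^2+(g-1)|\psi|^2+\frac12|\psi|^4+\kappa^2|b|^2\Big],\qquad w=\nabla_{A+q\mathbf e}\psi .$$
The shift in $\mathcal F$ is twice the shift in $w$.

**Proposition 3.1.** *Every solution satisfies $\dfrac{d\mathcal F}{dt}+\mathcal D=\mathcal R$, where*
$$\begin{aligned}\mathcal D=\int_\Omega\Big[\,&|D_t\psi-2iq\,\mathbf e\cdot w|^2+\frac1\sigma\big|\sigma\widetilde E+q\rho\,\mathbf e\big|^2\\ &+g|w|^2-4q^2|\mathbf e\cdot w|^2+(3q^2-1)g\rho+\Big(g-\frac{q^2}\sigma\Big)\rho^2\Big]\end{aligned}\tag{3.1}$$
*and*
$$\mathcal R=\int_\Omega\Big[(E_n-2qg\,\mathbf e)\cdot(j-2q\rho\,\mathbf e)+2q(\operatorname{div}\mathbf e)\operatorname{Im}(\bar\psi D_t\psi)-\nabla g\cdot\operatorname{Re}(\bar\psi\nabla_A\psi)\Big].\tag{3.2}$$

*Proof.* Put $\hat A=A+2q\mathbf e$. This potential has the same electric field $E$ as $A$, and its supercurrent is $\hat\jmath=j-2q\rho\,\mathbf e$.

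*Step 1: the shifted energy.* We have
$$\begin{aligned}\nabla_{\hat A}^2\psi&=\nabla_A^2\psi-4iq\,\mathbf e\cdot\nabla_A\psi-4q^2\psi-2iq(\operatorname{div}\mathbf e)\psi\\&=\nabla_A^2\psi-4iq\,\mathbf e\cdot w-2iq(\operatorname{div}\mathbf e)\psi .\end{aligned}$$
Hence, by (1.1a),
$$\nabla_{\hat A}^2\psi+\psi(1-\rho)=D_t\psi-4iq\,\mathbf e\cdot w-2iq(\operatorname{div}\mathbf e)\psi .$$
Lemma 2.1 applies to $(\psi,\hat A,\phi)$, since $\mathbf e$ is tangent to $\partial\Omega_i$. Using $\frac12\partial_t\rho=\operatorname{Re}(\overline{D_t\psi}\,\psi)$ and completing the square, we get
$$\begin{aligned}\frac d{dt}\int_\Omega\Big[\frac12|\nabla_{\hat A}\psi|^2-\frac\rho2+\frac{\rho^2}4\Big]=\int_\Omega\Big[&-|D_t\psi-2iq\,\mathbf e\cdot w|^2+4q^2|\mathbf e\cdot w|^2\\&+2q(\operatorname{div}\mathbf e)\operatorname{Im}(\bar\psi D_t\psi)+E\cdot\hat\jmath\,\Big].\end{aligned}\tag{3.3}$$

*Step 2: the electromagnetic field.* The last term of (3.3) and the integrand of (2.5) add up to
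$$\begin{aligned}E\cdot\hat\jmath-\widetilde E\cdot(j+\sigma\widetilde E)&=E_n\cdot\hat\jmath-2q\rho\,\mathbf e\cdot\widetilde E-\sigma|\widetilde E|^2\\&=E_n\cdot\hat\jmath-\frac1\sigma\big|\sigma\widetilde E+q\rho\,\mathbf e\big|^2+\frac{q^2}\sigma\rho^2 .\end{aligned}\tag{3.4}$$

*Step 3: the work of the applied field.* We have
$$|\nabla_A\psi|^2=|w|^2+2q\,\mathbf e\cdot j-q^2\rho=|w|^2+2q\,\mathbf e\cdot\hat\jmath+3q^2\rho .$$
So (2.4) becomes
$$\frac12\frac d{dt}\int_\Omega g\rho=-\int_\Omega\Big[g|w|^2+2qg\,\mathbf e\cdot\hat\jmath+(3q^2-1)g\rho+g\rho^2+\nabla g\cdot\operatorname{Re}(\bar\psi\nabla_A\psi)\Big].\tag{3.5}$$
Adding (3.3), (2.5) and (3.5), and using (3.4), gives the identity. ∎

In a wire we take $\mathbf e=\mathbf e_1$ and $g=J/(2q\sigma)$, so that $\mathcal R=0$. The second line of (3.1) is then nonnegative provided that
$$3q^2\ge1,\qquad J\ge2q^3,\qquad J\ge8\sigma q^3 .$$
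At $q=1/\sqrt3$ these conditions read $J\ge J_*(\sigma)$.

### 3.2. Exponential decay

**Proposition 3.2.** *Suppose that*
$$3q^2>1,\qquad q^2\max(4,1/\sigma)<g_0\le g\le g_1 ,\tag{3.6}$$
*where $g_0$ and $g_1$ are constants. There are $\varepsilon_0,c,C>0$, depending only on $q,g_0,g_1$ and $\sigma$, such that every solution satisfies (1.3) whenever*
$$\|E_n-2qg\,\mathbf e\|_\infty+\|\operatorname{div}\mathbf e\|_\infty+\|\nabla g\|_\infty\le\varepsilon_0 .\tag{3.7}$$

*Proof.* Let
$$\mathcal N=\|\psi\|_2^2+\|\nabla_A\psi\|_2^2+\|D_t\psi\|_2^2+\|\widetilde E\|_2^2 .$$
By (3.6), the second line of (3.1) is at least $c(|w|^2+\rho)$ pointwise, so it controls $|\psi|^2+|\nabla_A\psi|^2$. The two squares in the first line then control $|D_t\psi|^2$ and $|\widetilde E|^2$, because $\rho^2\le\rho$. Thus $\mathcal D\ge c\,\mathcal N$.

By (3.2) and (3.7), $|\mathcal R|\le C\varepsilon_0\mathcal N$. For small $\varepsilon_0$ we obtain
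$$\frac{d\mathcal F}{dt}+c\,\mathcal N\le0 .\tag{3.8}$$
Since $g_0>4/3$, we also have $c\,\mathcal E\le\mathcal F\le C\mathcal E$. Integrating (3.8) gives the second estimate in (1.3).

Finally, (2.2), (2.6) and $|j|\le|\nabla_A\psi|$ give $\kappa^4\lambda_\Omega\|b\|_2^2\le C\mathcal N$ for $d\ge2$. Hence $\mathcal N\ge c\min(1,\kappa^2\lambda_\Omega)\,\mathcal F$ in every dimension, and (3.8) yields the first estimate. ∎

*Proof of Theorem 1.1.* Since $J>J_*(\sigma)$, there is $q>1/\sqrt3$ with $2q^3\max(1,4\sigma)<J$. Take $\mathbf e=\mathbf e_1$ and $g=g_0=g_1=J/(2q\sigma)$. Then (3.6) holds, and the left-hand side of (3.7) vanishes. ∎

## 4. Infinite and closed wires

### 4.1. The infinite wire

*Proof of Theorem 1.2(i).* If $J\le J_d$, choose $p\in[0,1/\sqrt3]$ with $p(1-p^2)=J$. Then $\psi=\sqrt{1-p^2}\,e^{ipx}$, $A=\phi=0$ is a steady state.

Now let $J>J_d$, and take $q$ and $g$ as in the proof of Theorem 1.1. Let $F$ and $D$ be the densities of $\mathcal F$ and $\mathcal D$. Since $j+\sigma\widetilde E=0$ pointwise, the proof of Proposition 3.1, with the total derivatives retained, gives
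$$\partial_tF+D=\partial_xS,\qquad S=\operatorname{Re}\big(\overline{\nabla_{A+2q}\psi}\,D_t\psi+g\,\bar\psi\nabla_A\psi\big).$$
As in Proposition 3.2, $F$ is comparable to $|\psi|^2+|\nabla_A\psi|^2$, and $F+|D_t\psi|^2\le CD$. Hence $|S|\le C\sqrt{FD}$. For any compactly supported Lipschitz function $\chi$, Cauchy's inequality then gives
$$\frac d{dt}\int\chi^2F+2c\int\chi^2F\le C_1\int|\chi'|^2F .\tag{4.1}$$

We also have $\frac12(\partial_t-\partial_x^2)\rho+|\nabla_A\psi|^2=\rho-\rho^2$ and $0\le\rho\le1$. Testing with a cutoff function yields
$$\int_0^T\!\!\int_z^{z+1}F\,dx\,dt\le C(1+T)\qquad\text{for all }z\in\mathbb R .\tag{4.2}$$

Fix $x_0$, choose $\varepsilon>0$ with $2C_1\varepsilon^2=c$, and set $Y(t)=\int e^{-2\varepsilon|x-x_0|}F\,dx$. By (4.2), there is $t_0\in(0,1)$ with $Y(t_0)\le C$. Apply (4.1) to $\chi=(e^{-\varepsilon|x-x_0|}-e^{-\varepsilon N})_+$, which satisfies
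$$|\chi'|^2\le2\varepsilon^2\chi^2+2\varepsilon^2e^{-2\varepsilon N}\mathbf 1_{\{|x-x_0|<N\}} .$$
Gronwall's inequality and (4.2) give
$$\int\chi^2F(t)\le e^{-c(t-t_0)}Y(t_0)+C(1+t)(1+N)e^{-2\varepsilon N}.$$
Letting $N\to\infty$, we find $Y(t)\le Ce^{-ct}$ for $t\ge1$. Since $\big|\partial_x|\psi|\big|\le|\nabla_A\psi|$, Sobolev's inequality gives $|\psi(t,x_0)|^2\le CY(t)$. For $t\le1$ the claim follows from $|\psi|\le1$. ∎

### 4.2. Closed wires

For $d=2,3$, the field of the wire's own current is
$$B_n=-\operatorname{curl}(Q_n\mathbf e_1),\qquad Q_n(y)=\frac{J|y|^2}{2(d-1)\kappa^2}.$$

*Proof of Theorem 1.2(ii).* Stability follows from Theorem 1.1. Assume (1.4). We look for a steady state
$$\psi=f(y),\qquad A=-Q(y)\,\mathbf e_1,\qquad \phi=0 .$$
For $d=1$, take $Q=p$ and $f=\sqrt{1-p^2}$ with $p$ as above. For $d=2,3$, the system (1.1) becomes
$$-\kappa^2\Delta Q+f^2Q=0,\qquad -\Delta f=f(1-Q^2-f^2)\qquad\text{in }\omega,$$
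with $\partial_\nu(Q-Q_n)=\partial_\nu f=0$ on $\partial\omega$.

Let $\mathcal K=\{f\in C(\overline\omega):\sqrt{2/3}\le f\le1\}$. Given $f\in\mathcal K$, put $Q=Q_n+v$, where
$$-\kappa^2\Delta v+f^2v=J-f^2Q_n,\qquad \partial_\nu v=0 .$$
The maximum principle gives $-\max Q_n\le v\le3J/2$. By (1.4),
$$|Q|\le\frac{3J}2\Big(1+\frac{W^2}{3\kappa^2}\Big)\le\frac1{\sqrt3}.$$
Now let $\tilde f$ solve
$$-\Delta\tilde f+3\tilde f=f(4-Q^2-f^2),\qquad\partial_\nu\tilde f=0 .$$
The function $s\mapsto s(4-Q^2-s^2)$ is increasing on $[0,1]$, so the right-hand side lies between $3\sqrt{2/3}$ and $3$. Thus $\tilde f\in\mathcal K$. By elliptic regularity the map $f\mapsto\tilde f$ is continuous and compact. Schauder's theorem provides a fixed point, which is a steady state with $|\psi|^2\ge2/3$. ∎

## 5. The large domain limit

In $\Omega_R$ the normal fields are
$$E_n^R(x)=E_n(x/R),\qquad B_n^R(x)=h_{ex}+\frac R{\kappa^2}B_0(x/R).\tag{5.1}$$
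Here $B_0\in C^1(\overline\Omega)$ satisfies $\operatorname{curl}B_0=J_n$ and has zero mean on $\partial\Omega$. Also $\lambda_{\Omega_R}=\lambda_\Omega/R^2$.

### 5.1. Stability above the threshold

*Proof of Theorem 1.3(i).* Choose $q>1/\sqrt3$ and constants $g_0,g_1$ such that
$$q^2\max(4,1/\sigma)<g_0<\frac{|E_n|}{2q}<g_1\qquad\text{on }\overline\Omega .$$
Let $\varepsilon_0$ be given by Proposition 3.2.

The field $E_n$ is continuous, but it need not be Lipschitz at the corners, so we approximate it. Fix a Lipschitz field $N$ on $\overline\Omega$ equal to $\nu$ on $\partial\Omega_i$. Given $\varepsilon>0$, take a smooth $V_0$ with $|V_0-E_n|\le\varepsilon$. Take also a Lipschitz function $0\le\chi\le1$, equal to $1$ on $\partial\Omega_i$ and supported where $|E_n\cdot N|\le\varepsilon$. Then
$$V=V_0-\chi\,(V_0\cdot N)N$$
is Lipschitz, is tangent to $\partial\Omega_i$, and satisfies $|V-E_n|\le C\varepsilon$.

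Fix $\varepsilon$ so small that $|V-E_n|\le\varepsilon_0/2$ and $g_0\le|V|/(2q)\le g_1$. On $\Omega_R$ set
$$\mathbf e(x)=\frac{V(x/R)}{|V(x/R)|},\qquad g(x)=\frac{|V(x/R)|}{2q}.$$
The left-hand side of (3.7) is at most $\varepsilon_0/2+C/R$, so Proposition 3.2 applies for large $R$. Neither $\kappa$ nor $h_{ex}$ has entered the argument. ∎

**Remark 5.1.** The remainder $\mathcal R$ does not contain $\widetilde E$. Hence, for fixed $E_n$, the radius $R_0$ can be taken independent of $\sigma\ge1/4$. In the regime of [5], where $\kappa\to\infty$ with $\kappa^2/\sigma$ fixed, we obtain the explicit criterion $\min|E_n|>8/(3\sqrt3)$, with no relation between $\kappa$ and $R$.

### 5.2. Persistence of superconductivity below the threshold

We first show that solutions stay close to approximate steady states, with constants independent of the domain and of $\kappa$.

**Lemma 5.2.** *Let $\Omega$ be of class (R). Let $\psi_*\in C_c^\infty(\Omega)$ and $P=\nabla_{A_n}\psi_*$ satisfy $|\psi_*|\le1$ and $|P|\le M$. Given a real Lipschitz function $\zeta$, put $\phi_*=\phi_n+\zeta$, $j_*=\operatorname{Im}(\bar\psi_*P)$, and*
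$$r_1=\nabla_{A_n}^2\psi_*+\psi_*(1-|\psi_*|^2)-i\phi_*\psi_*,\qquad r_2=j_*-\sigma\nabla\zeta .$$
*Then, with $C=C(\sigma,M)$, the solution with initial data $(\psi_*,A_n)$ satisfies*
$$\big\|\,|\psi(t)|-|\psi_*|\,\big\|_2^2\le te^{Ct}\big(\|r_1\|_2^2+\|r_2\|_2^2\big).$$

*Proof.* Let $\Theta(t)=\int_0^t(\phi-\phi_*)\,ds\in H^1(0,T;H^1)$. Replace the solution by the gauge-equivalent triple $(e^{i\Theta}\psi,\,A+\nabla\Theta,\,\phi_*)$. In this gauge put $u=\psi-\psi_*$ and $a=A-A_n$. Both belong to $H^1(0,T;L^2)$ and vanish at $t=0$. Moreover, $u(t)\in H^1$ vanishes on $\partial\Omega_c$, and $\operatorname{curl}a=b$.

By (1.1a) and (2.6),
$$\partial_tu+i\phi_*u=\nabla_A^2\psi-\nabla_{A_n}^2\psi_*+u-\big(|\psi|^2\psi-|\psi_*|^2\psi_*\big)+r_1,$$
$$\sigma\partial_ta+\kappa^2\operatorname{curl}b=j-j_*+r_2 .$$
We have
$$\nabla_A\psi=\nabla_Au+P-ia\psi_*,\qquad \nabla_{A_n}u=\nabla_Au+iau,$$
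and therefore $|j-j_*|\le|\nabla_Au|+|a|+M|u|$.

Test the first equation with $u$ and the second with $a$. The cubic term is monotone, and $\int\operatorname{curl}b\cdot a=\|b\|_2^2\ge0$. We obtain
$$\frac12\frac d{dt}\|u\|_2^2\le-\|\nabla_Au\|_2^2+\|a\|_2\big(\|\nabla_Au\|_2+M\|u\|_2\big)+\|u\|_2^2+\|r_1\|_2\|u\|_2,$$
$$\frac\sigma2\frac d{dt}\|a\|_2^2\le\|a\|_2\big(\|\nabla_Au\|_2+\|a\|_2+M\|u\|_2+\|r_2\|_2\big).$$
Thus $Y=\|u\|_2^2+\sigma\|a\|_2^2$ satisfies $Y'\le CY+\|r_1\|_2^2+\|r_2\|_2^2$, and the lemma follows. ∎

A superconducting inclusion draws in current from its surroundings. To keep the current inside it close to $J_m$, we use a slab that is much longer across the current than along it.

*Proof of Theorem 1.3(ii).* We drop the superscript $R$ on the normal fields.

*Step 1: local coordinates.* Let $|J_n|$ attain its minimum at $x_0\in\overline\Omega$. Choose $z_k\in\Omega_{R_k}$ with $z_k/R_k\to x_0$ and $\operatorname{dist}(z_k,\partial\Omega_{R_k})\to\infty$. Place the origin at $z_k$, choose the axes so that $J_n(x_0)=J_m\mathbf e_1$, and normalize $\phi_n(0)=0$.

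By (5.1), on every fixed disc $\phi_n\to-J_mx_1/\sigma$ uniformly and $B_n\to0$ in $C^1$. On such a disc $A_n=\nabla\theta_k+\tilde A_k$, with $\theta_k$ smooth and
$$\tilde A_k(x)=(-x_2,x_1)\int_0^1sB_n(sx)\,ds\longrightarrow0\quad\text{in }C^1 .$$

*Step 2: the approximate steady state.* For large $\ell$ let $\Pi=(-\ell,\ell)\times(-\ell^2,\ell^2)$. Take $\chi\in C_c^\infty(\Pi;[0,1])$ equal to $1$ at distance greater than $1$ from $\partial\Pi$, with $C^2$ norm bounded independently of $\ell$. Choose $p\in[0,1/\sqrt3]$ with $p(1-p^2)=J_m$, and set
$$\psi_*=\sqrt{1-p^2}\,\chi\,e^{i(px_1+\theta_k)},\qquad \zeta=\frac{J_m}\sigma\,\tau(x_1)\Big(1-\frac{\operatorname{dist}(x,\Pi)}{\ell^{3/2}}\Big)_+,$$
where $\tau(s)=\max(-\ell,\min(s,\ell))$.

Let $k\to\infty$ with $\ell$ fixed. Then $\phi_*\to0$ uniformly on $\Pi$, and $M$ may be taken to be an absolute constant. The residual $r_1$ tends uniformly to zero at distance greater than $1$ from $\partial\Pi$. It remains bounded, independently of $\ell$, on the rest of $\Pi$, which has area $O(\ell^2)$.

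Next, $j_*\to J_m\chi^2\mathbf e_1$ uniformly, and $\sigma\nabla\zeta=J_m\mathbf e_1$ in $\Pi$. Outside $\Pi$, the gradient of $\zeta$ is a sum of two terms. The term containing $\tau'$ is bounded and is supported on a set of area $O(\ell^{5/2})$. The other is $O(\ell^{-1/2})$ and is supported on a set of area $O(\ell^{7/2})$. Hence
$$\limsup_{k\to\infty}\big(\|r_1\|_2^2+\|r_2\|_2^2\big)\le C\ell^{5/2},\qquad\text{while}\qquad\|\psi_*\|_2^2\ge\ell^3 .$$

*Step 3: conclusion.* For large $k$, Lemma 5.2 gives
$$\|\psi(t)\|_2\ge\big(1-C_T\,\ell^{-1/4}\big)\|\psi_*\|_2\qquad(0\le t\le T).$$
Since $b=0$ initially, we also have $\mathcal E(0)\le(1+p^2+C/\ell)\|\psi_*\|_2^2$. As $1+p^2\le4/3$, it suffices to take first $\ell$ and then $k$ large. ∎

## 6. Wires with normal contacts

On an interval we may gauge $A$ away, and the one-dimensional model becomes
$$\psi_t+i\phi\psi=\psi_{xx}+\psi(1-|\psi|^2),\qquad \sigma\phi_x=\operatorname{Im}(\bar\psi\psi_x)-J,\tag{6.1}$$
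with $\psi=0$ at $x=0,L$. We normalize $\phi$ to have zero mean. Strong solutions are continuous on $[0,\infty)\times[0,L]$, and by parabolic regularity they are smooth for $t>0$.

### 6.1. Invasion by the normal phase

We use the scales of the boundary layer described in [10]. Set
$$\ell=(\sigma/J)^{1/3},\qquad \eta=(J\ell)^{1/2},\qquad x=\ell y,\quad t=\ell^2s,\quad\psi=\eta u,\quad\varphi=\ell^2\phi .$$
Then (6.1) takes the form
$$u_s+i\varphi u=u_{yy}+Vu,\qquad\varphi_y=\operatorname{Im}(\bar uu_y)-1,\qquad0\le V\le\ell^2,\tag{6.2}$$
and $|u|\le1/\eta$. Wherever $u\ne0$,
$$|u|_s\le|u|_{yy}+\ell^2|u| .\tag{6.3}$$
The next lemma improves on (6.3) where $u$ is not large.

**Lemma 6.1.** *There are absolute constants $\theta,\ell_0\in(0,1)$ with the following property. Let $\ell\le\ell_0$, and let $(u,\varphi)$ be a smooth solution of (6.2) in $[-1,0]\times I$, where $I\ni0$ is a bounded interval. Suppose that $u=0$ on $\partial I$, and extend $u$ by zero. If*
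$$m:=\sup_{[-1,0]\times[-2,2]}|u|\le2,$$
*then $|u(0,0)|\le\theta m$.*

*Proof.* Otherwise there are solutions $u_k$ on intervals $I_k$, with $\ell_k\to0$ and $0<m_k\le2$, such that $v_k=u_k/m_k$ satisfies $|v_k(0,0)|\to1$.

By (6.3), the function $z_k=1-e^{-\ell_k^2(s+1)}|v_k|$ is a nonnegative supersolution of the heat equation in $(-1,0]\times(-2,2)$. Let $H>0$ be the Dirichlet heat kernel of $(-2,2)$ with pole at $0$. Then
$$\int_{-2}^2H(-s,y)\,z_k(s,y)\,dy\le z_k(0,0)\longrightarrow0\qquad(-1\le s<0).$$
So $|v_k|\to1$ in measure on the rectangle. In particular, $I_k\supset(-1,1)$ for large $k$.

Let $\Sigma=(-\frac34,-\frac14)\times(-\frac12,\frac12)$. Testing the identity
$$\tfrac12(\partial_s-\partial_y^2)|v_k|^2=-|\partial_yv_k|^2+V_k|v_k|^2$$
with a cutoff function shows that $\partial_yv_k\to0$ in $L^2(\Sigma)$. Therefore
$$\partial_y\varphi_k=m_k^2\operatorname{Im}(\bar v_k\partial_yv_k)-1\longrightarrow-1\quad\text{in }L^2(\Sigma).$$
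After multiplying $v_k$ by a phase depending only on $s$, we may assume that $\varphi_k(s,\cdot)$ has zero mean on $(-\frac12,\frac12)$. Then $\varphi_k\to-y$ in $L^2(\Sigma)$.

On $\Sigma$, the functions $v_k$ are bounded in $L^2_sH^1_y$, and $\partial_sv_k$ is bounded in $L^2_sH^{-1}_y$. By the Aubin–Lions lemma, a subsequence converges in $L^2(\Sigma)$. Its limit satisfies $|v|=1$, $v_y=0$ and $v_s=iyv$. Differentiating the last equation in $y$ gives $v=0$, a contradiction. ∎

*Proof of Theorem 1.4(i).* Fix $\beta>0$ with $e^{3\beta}<\min(2,1/\theta)$. If $J\ge C_0\sigma^{1/4}$ and $\sigma\le1$, then
$$\ell\le C_0^{-1/3},\qquad \ell/\eta=(\sigma/J^4)^{1/6}\le C_0^{-2/3}.$$
We choose $C_0$ so that $\ell\le\ell_0$ and $\ell/\eta\le\beta/e$.

*Step 1: a barrier.* Put $\xi_1=\beta/(\ell(\beta+\ell))<1/\ell$, and define
$$U(\xi)=\begin{cases}e^{\beta\xi},&\xi\le0,\\ \big(1+(\beta+\ell)\xi\big)e^{-\ell\xi},&0\le\xi\le\xi_1,\\ U(\xi_1),&\xi\ge\xi_1 .\end{cases}$$
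This function is continuous and positive, and
$$U(\xi)\le e^{\beta\xi},\qquad U(\xi_1)>\frac\beta{e\ell}\ge\frac1\eta .$$
On $(0,\xi_1)$ it satisfies $U'>0$ and $U''+2\ell U'+\ell^2U=0$.

*Step 2: comparison.* We claim that
$$|u(s,y)|<U(\xi),\qquad\text{where }\xi=y-\ell s+2/\ell .$$
This holds wherever $\xi\ge\xi_1$, and hence for all $s\le1$. If the claim fails, there is a first time $s_0>1$ at which equality holds. It holds at an interior point $y_0$, where $\xi=\xi_0<\xi_1$.

Suppose that $\xi_0>0$. The function $Z=U(\xi)-|u|$ satisfies $Z_s-Z_{yy}\le0$ at $(s_0,y_0)$. But (6.3) gives, at the same point,
$$Z_s-Z_{yy}\ge-\ell U'-U''-\ell^2U=\ell U'>0 .$$

Suppose instead that $\xi_0\le0$. On $[s_0-1,s_0]\times[y_0-2,y_0+2]$ we have $\xi\le\xi_0+3$, so $|u|\le e^{3\beta}U(\xi_0)\le2$ there. Lemma 6.1 then gives
$$|u(s_0,y_0)|\le\theta e^{3\beta}U(\xi_0)<U(\xi_0).$$
Both cases are impossible, and the claim follows.

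*Step 3: decay.* In the original variables we have proved that
$$|\psi(t,x)|\le\eta\exp\Big(\frac{\beta\,(x-t+2)}\ell\Big).$$
The normal phase therefore advances from the contact at speed at least one, and $\|\psi(t)\|_\infty$ decays exponentially. Proposition 3.1 with $q=0$ and $g=2$ gives $\mathcal F'+\mathcal F\le C(J,\sigma)\|\psi\|_2^2$, with $\mathcal F$ comparable to $\mathcal E$. Hence $\mathcal E(t)$ decays exponentially as well. ∎

### 6.2. Steady states

*Proof of Theorem 1.4(ii).* Let $a=L/2\ge\pi$. It suffices to solve, on $(0,a)$,
$$\sigma\phi''=f^2\phi,\qquad\sigma\phi'(0)=-J,\quad\phi(a)=0,\tag{6.4}$$
$$-f''+Q^2f=f-f^3,\qquad f(0)=f'(a)=0,\qquad Q=\frac{J+\sigma\phi'}{f^2},\tag{6.5}$$
with $f>0$ on $(0,a]$ and $Q$ bounded. Indeed, extend $f$ and $Q$ evenly and $\phi$ oddly about $x=a$. Then $\psi=f\exp(i\int_0^xQ)$ is a steady solution of (6.1).

Put $\delta=\sigma^{1/4}$, $\mu(x)=\min(x,1)$ and $f_0(x)=\frac12\sin\big(\frac12\min(x,\pi)\big)$. Let
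$$\mathcal K=\big\{f\in C[0,a]:\ f_0\le f\le\min(1,\sqrt2\,x)\big\}.$$
Every $f\in\mathcal K$ satisfies $\mu/(2\pi)\le f\le\sqrt2\,\mu$. The constants $C$ below are absolute.

*Step 1: bounds on $Q$.* Given $f\in\mathcal K$, let $\phi$ solve (6.4). It is nonnegative, convex and nonincreasing. Hence
$$0\le J+\sigma\phi'(x)=\int_0^xf^2\phi\le J .$$
Taking $x=\delta$ gives $\phi(\delta)\le CJ\delta^{-3}$. Since $|\phi'|\le J\delta^{-4}$, it follows that $\phi\le CJ\delta^{-3}$ everywhere. Consequently
$$0\le Q\le CJ\delta^{-3}x\ \text{ on }(0,\delta],\qquad 0\le Q\le CJ\mu^{-2}\ \text{ on }[\delta,a].$$
As $J\le c_0\delta$, these bounds yield
$$\int_0^1Q^2f\,dx+\sup_{[1,a]}Q^2f\le Cc_0^2 .\tag{6.6}$$

*Step 2: a fixed point.* Let $G$ be the inverse of $-\partial_x^2+2$ with the boundary conditions in (6.5), and define
$$\Phi(f)=G\big(3f-f^3-Q^2f\big).$$
The kernel of $G$ lies between $0$ and $\min(x,y)$, and
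$$G(2)=1-\frac{\cosh\sqrt2(a-x)}{\cosh\sqrt2a}\le\min(1,\sqrt2\,x).$$
Since $3f-f^3\le2$, we get $\Phi(f)\le\min(1,\sqrt2\,x)$. By (6.6), we also get $G(Q^2f)\le Cc_0^2\,\mu\le\frac29f_0$ if $c_0$ is small.

The function $f_0\in C^{1,1}$ satisfies the boundary conditions and $-f_0''+2f_0\le\frac94f_0$. Thus $Gf_0\ge\frac49f_0$. Moreover, $3f-f^3\ge3f_0-f_0^3\ge\frac{11}4f_0$. Therefore
$$\Phi(f)\ge\tfrac{11}9f_0-\tfrac29f_0=f_0 ,$$
and $\Phi$ maps $\mathcal K$ into itself.

The function $Q$ is bounded uniformly over $\mathcal K$, and its value at each $x>0$ depends continuously on $f$. So $\Phi$ is compact, and it is continuous by dominated convergence. By Schauder's theorem it has a fixed point, which solves (6.4) and (6.5). ∎
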